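\documentclass[12pt,reqno]{amsart}
\calclayout
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\RR}{\mathrm R}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\uu}{\mathbf u}
\newcommand{\A}{\mathbf A}
\newcommand{\one}{\mathbf 1}
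\newcommand{\mm}{\mathfrak m}
\newcommand{\Hd}{\dot H^1_{\diver}}
\newcommand{\Pg}{\Psi_{\mathrm{geo}}}
\newcommand{\Ph}{\Psi_{\mathrm{hom}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}\ }

\title[First critical field with arbitrary pinning]{First critical field in the three dimensional Ginzburg--Landau model with arbitrary pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine to leading order the first critical field of the three dimensional magnetic Ginzburg--Landau functional for an arbitrary measurable pinning term $b\le a_\ep\le1$. Along a subsequence, the pinning term generates an effective conductivity and an effective metric, which records the tension of a vortex filament at all length scales. We prove that $H_{c_1}\sim|\log\ep|/(2\RR)$, where $\RR$ is the value of the isoflux problem for this pair. Below this threshold the global minimizer is unique and has no zeros, and above it every global minimizer has vortices. For periodic or random pinning at scale $\ep^\lambda$, the metric is an explicit convex combination of a first-passage norm and a norm given by the homogenized conductivity. The weighted isoflux formula, known for slowly varying pinning, can then fail by an arbitrarily large factor.
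\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem and known results}
A type-II superconductor expels a weak magnetic field. When the intensity passes a threshold $H_{c_1}$, called the first critical field, the field enters the sample along quantized vortex filaments. Real samples contain impurities, often added on purpose because they trap the filaments. In this paper we compute $H_{c_1}$ to leading order with no assumption on the size, shape or arrangement of the impurities.

We work with the functional
\begin{equation}\label{GL}
GL_\ep(\uu,\A)=\frac12\int_\Omega|\nabla_\A\uu|^2+\frac1{2\ep^2}(a_\ep-|\uu|^2)^2+\frac12\int_{\R^3}|\curl\A-hH_{0,\ex}|^2,
\end{equation}
in the following setting.
\begin{itemize}
\item The sample $\Omega\subset\R^3$ is a smooth, bounded, simply connected domain with connected boundary.
\item The applied field has intensity $h>0$ and a fixed profile $H_{0,\ex}=\curl A_{0,\ex}$, with $A_{0,\ex}\in H^1_{\mathrm{loc}}(\R^3,\R^3)$ and $H_{0,\ex}\not\equiv0$ in $\Omega$. Uniform fields are allowed.
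\item The unknowns are $\uu\in H^1(\Omega,\C)$ and, after a choice of gauge, $\A\in hA_{0,\ex}+\Hd$. Here $\Hd$ is the space of divergence-free fields in $\dot H^1(\R^3,\R^3)$, and $\nabla_\A=\nabla-i\A$.
\item The inverse Ginzburg--Landau parameter $\ep$ tends to $0$ along a sequence. We write $L=|\log\ep|$.
\item The pinning term $a_\ep:\Omega\to[b,1]$ is measurable, and $b\in(0,1)$ is fixed.
\end{itemize}
Let $\rho_\ep$ be the positive minimizer of \eqref{GL} for $\A=0$ and $h=0$. It solves $-\ep^2\Delta\rho_\ep=\rho_\ep(a_\ep-\rho_\ep^2)$ with a Neumann condition, and $b\le\rho_\ep^2\le1$. We set $\sigma_\ep=\rho_\ep^2$ in $\Omega$ and $\sigma_\ep=1$ elsewhere. The decoupling of Lassoued and Mironescu \cite{LM} (see \cite[Section 2.1]{DR}) states that, up to a constant depending only on $\ep$ and $a_\ep$,
\begin{equation}\label{LM}
GL_\ep(\rho_\ep u,\A)=\frac12\int_\Omega\sigma_\ep|\nabla_\A u|^2+\frac{\sigma_\ep^2}{2\ep^2}(1-|u|^2)^2+\frac12\int_{\R^3}|\curl\A-hH_{0,\ex}|^2.
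\end{equation}

For $a_\ep\equiv1$, the leading order of $H_{c_1}$ was found by Baldo, Jerrard, Orlandi and Soner \cite{BJOS}, after the study of the ball in \cite{ABM}, and was refined in \cite{Rom1,RSS}. It is governed by the \emph{isoflux problem}, in which one maximizes the ratio of magnetic flux to length among curves.

D\'iaz-Vera and Rom\'an \cite{DR} introduced the version of this problem in which length is weighted by $\rho_\ep^2$. Denoting its value by $\RR_\ep$, they obtained $H_{c_1}\ge L/(2\RR_\ep)-O(\log L)$. They assume, among other things, that a H\"older norm of $\rho_\ep$ is bounded by a power of $L$. Rom\'an \cite{Rom3} proved the matching upper bound under further hypotheses on almost optimal curves. D\'iaz-Vera, Rom\'an and Yamamoto \cite{DRY} repaired a regularity estimate of \cite{DR}, and proved that subcritical minimizers have no zeros if $\|\nabla\rho_\ep\|_\infty$ is bounded by a power of $L$. Vortexless local minimizers are studied in \cite{Rom4} under a small BMO condition.

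The hypotheses of \cite{DR,Rom3,DRY} exclude sharp inclusions, as well as oscillations at any scale $\ep^\lambda$. The homogenization problem is raised in \cite{Rom3}. At the other extreme, periodic or stationary oscillations much faster than $\ep$ simply average out \cite{DRS}. For point vortices in the plane, without magnetic field, the intermediate periodic regimes were treated by Alicandro, Braides, Cicalese, De Luca and Piatnitski \cite{ABCDP}.

The difficulty is that the energy of a filament is spread over all distances between $\ep$ and $1$ from its core. At each distance it sees a different average of the medium, which is anisotropic in general. Moreover, a filament may wind at small scales to follow the impurities, so its direction also depends on the scale. We encode the medium in two limiting objects.

\subsection{The effective Meissner current}
Along a subsequence, $\sigma_\ep$ H-converges in $\Omega$ to a symmetric matrix field $M$ with $b\le M\le1$; see \cite{JKO}. This means that $\sigma_\ep V_\ep\rightharpoonup MV$ whenever $V_\ep\rightharpoonup V$ in $L^2$ and $\curl V_\ep$, $\diver(\sigma_\ep V_\ep)$ are precompact in $H^{-1}_{\mathrm{loc}}$. Let $(A^0,\phi^0)$ minimize the London energy
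\begin{equation}\label{London}
\frac12\int_\Omega M(A-\nabla\phi)\cdot(A-\nabla\phi)+\frac12\int_{\R^3}|\curl A-H_{0,\ex}|^2
\end{equation}
over $[A_{0,\ex}+\Hd]\times H^1(\Omega)$. We denote by $C^\alpha_0(\Omega)$ the space of $\alpha$-H\"older vector fields on $\R^3$ that vanish outside $\Omega$. Their curl is always taken in $\R^3$. We shall see that, for some $\alpha=\alpha(\Omega,b)>0$, there is $B^0\in C_0^\alpha(\Omega)$ with
\begin{equation}\label{B0}
\curl B^0=M(A^0-\nabla\phi^0)\one_\Omega .
\end{equation}

\subsection{The effective metric}
Let $\theta>0$ be small and $K=\exp(\theta^{-6})$. For $x\in\R^3$, a unit vector $\tau$ and $r>0$, let
\[
V_{x,\tau,r}(y)=\frac{\tau\times(y-x)}{|\tau\times(y-x)|^2}\quad\text{if }|y-x|<r\text{ and }|\tau\times(y-x)|>\frac rK,
\]
and $V_{x,\tau,r}(y)=0$ otherwise. This is the phase gradient of a straight vortex between the scales $r/K$ and $r$. The \emph{line tension at scale $r$} is given by the linear cell problem
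\begin{equation}\label{psi}
\psi_r(x,\tau)=\inf_{\phi\in C_c^\infty(\R^3)}\frac{\int\sigma_\ep|V_{x,\tau,r}+\nabla\phi|^2}{\int|V_{x,\tau,r}|^2},
\end{equation}
and we extend it to a $1$-homogeneous function of $\tau\in\R^3$.

A \emph{path} of duration $T$ is a $1$-Lipschitz map $\gamma:\R\to\R^3$ that is constant on $(-\infty,0]$ and on $[T,\infty)$. Its velocity at scale $r$ and its cost are
\begin{gather}
v_r(s)=\frac{\gamma(s+r)-\gamma(s-r)}{2r},\notag\\
\ell_{\ep,\theta}(\gamma)=\theta T+\frac1L\int_\ep^1\int_\R\psi_r(\gamma(s),v_r(s))\,ds\,\frac{dr}r.\label{cost}
\end{gather}
Let $d_{\ep,\theta}(x,y)$ be the infimum of the costs of the paths from $x$ to $y$.

\begin{define}[Effective metric]\label{def:metric}
A function $d$ on $\R^3\times\R^3$ is an effective metric for $(\sigma_\ep)$ if, along some sequence $\theta\to0$ and for every compact set $\mathcal K\subset\R^3\times\R^3$,
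\[
\lim_{\theta\to0}\ \limsup_{\ep\to0}\ \sup_{\mathcal K}|d_{\ep,\theta}-d|=0.
\]
\end{define}

From now on $\theta$ is taken in this sequence. By Lemma~\ref{lem:metric}, every sequence of weights has a subsequence with an effective metric, and $d$ is a geodesic distance with $b|x-y|\le d(x,y)\le|x-y|$.

\subsection{The effective isoflux problem and main results}
For a Lipschitz curve $\Sigma$, we denote by $|\Sigma|$ its Euclidean length, by $|\Sigma|_d$ its $d$-length, and by $\ip\Sigma W$ the circulation of a field $W$ along it. Let $\X$ be the class of simple oriented Lipschitz curves in $\overline\Omega$ that are closed or have both endpoints on $\partial\Omega$.

\begin{define}[Effective isoflux problem]
For $W\in C_0^\alpha(\Omega)$, we set
\[
\RR_d(W)=\sup_{\Sigma\in\X}\frac{\ip\Sigma W}{|\Sigma|_d}.
\]
\end{define}

Since $\partial\Omega$ is connected, this number depends only on $\curl W$. We can now state the main result.

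\begin{theorem}\label{thm:main}
Let $a_\ep:\Omega\to[b,1]$ be any measurable functions. Pass to a subsequence along which $\sigma_\ep$ has an H-limit $M$ and an effective metric $d$, which is always possible. Then $\RR=\RR_d(B^0)$ is positive and finite, and
\[
H_{c_1}=(1+o(1))\frac{|\log\ep|}{2\RR}
\]
in the following sense. There is $c=c(\Omega,b)>0$ such that, for every $\eta\in(0,1)$ and all sufficiently small $\ep$:
\begin{enumerate}[label={\normalfont(\alph*)},leftmargin=*]
\item If $h\le(1-\eta)L/(2\RR)$, the global minimizer $(\uu,\A)$ of $GL_\ep$ is unique up to gauge, and $\||\uu|-\rho_\ep\|_{L^\infty(\Omega)}\le\ep^c$.
\item If $(1+\eta)L/(2\RR)\le h\le\ep^{-c}$, then for every global minimizer, $\uu$ has nonzero degree along some loop in $\Omega$. In particular, $\uu$ has zeros.
\end{enumerate}
\end{theorem}

The metric can be computed in the standard models of a pinning landscape. Let $a:\R^3\to[b,1]$ be a $\Z^3$-stationary random field with a finite range of dependence. Deterministic periodic functions are a special case. We assume one of the following:
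\begin{itemize}
\item $a$ has a deterministic modulus of continuity;
\item $a$ takes two values, in phases separated by a smooth surface that has a tubular neighborhood of deterministic width.
\end{itemize}
Let $M$ be the constant homogenized matrix of $a$, and let $D(x,y)$ be the infimum of $\int_\gamma a\,d\HH^1$ over curves from $x$ to $y$. We introduce the norms
\[
\Pg(v)=\lim_{t\to\infty}\frac{\E D(0,tv)}t,\qquad\Ph(v)=\sqrt{\det M\ M^{-1}v\cdot v}.
\]

\begin{theorem}\label{thm:hom}
Let $a_\ep=a(\cdot/\xi_\ep)$, where $\ep\ll\xi_\ep\ll1$ and $\log\xi_\ep/\log\ep\to\lambda\in[0,1]$. Almost surely, the conclusions of Theorem~\ref{thm:main} hold without extraction, with
\begin{equation}\label{Psi}
\RR=\sup_{\Sigma\in\X}\frac{\ip\Sigma{B^0}}{\int\Psi(\dot\Sigma(s))\,ds},\qquad\Psi=(1-\lambda)\Pg+\lambda\Ph.
\end{equation}
\end{theorem}

This is the counterpart for filaments of the planar vortex cost $(1-\lambda)\min a+\lambda\sqrt{\det M}$ found in \cite{ABCDP}.

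\begin{remark}
If the oscillation of $\rho_\ep$ on balls of radius $\ep^\beta$ tends to $0$ for every $\beta>0$, then \eqref{psibounds} below shows that, locally in $\Omega$, $d$ is the limit of the distances weighted by $\rho_\ep^2$. This is the situation of \cite{DR,Rom3,DRY}. Under their hypotheses, those papers give an error $O(\log L)$, whereas our theorems give no rate.
\end{remark}

\begin{remark}
In general the weighted isoflux problem gives the wrong leading order. Let $a=b$ in a thin smooth neighborhood of the edges of $\Z^3$ and $a=1$ elsewhere, so that $M\ge1/2$ and $\Psi(v)\ge\lambda|v|/2$. Let $\RR_*$ be the Euclidean isoflux value of $B^0$. Then $\RR\le2\RR_*/\lambda$, while curves that follow the edges give $\liminf\RR_\ep\ge\RR_*/(\sqrt3\,b)$. Hence $H_{c_1}$ exceeds $L/(2\RR_\ep)$ asymptotically by a factor of at least $\lambda/(2\sqrt3\,b)$.
\end{remark}

\subsection{\texorpdfstring{$\ep$}{Epsilon}-level estimates}
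Let $j(u)=(iu,\nabla u)$ and
\[
\mathsf e_\ep(u)=|\nabla u|^2+\ep^{-2}(1-|u|^2)^2,\qquad E_\ep(u)=\int_\Omega\mathsf e_\ep(u).
\]
Theorem~\ref{thm:main} rests on the following Jacobian estimate, whose constant is sharp for arbitrary weights.

\begin{theorem}\label{thm:jac}
Let $\sigma_\ep:\R^3\to[b,1]$ be measurable, with effective metric $d$. Let $W_\ep$ be bounded in $C_0^\alpha(\Omega)$, with $\curl W_\ep\in L^2$ and $W_\ep\to W$ uniformly.
\begin{enumerate}[label={\normalfont(\arabic*)},leftmargin=*]
\item For any $u_\ep\in H^1(\Omega,\C)$ with $|u_\ep|\le2$,
\begin{equation}\label{jac}
L\int_\Omega j(u_\ep)\cdot\curl W_\ep\le\RR_d(W)\int_{\{|j(u_\ep)|\ge L^2\}}\sigma_\ep|j(u_\ep)|^2+o(1)E_\ep(u_\ep).
\end{equation}
\item For any $\Sigma\in\X$ and $\eta>0$, and all small $\ep$, there is $u_\ep\in H^1(\Omega,\C)$ with $|u_\ep|\le1$ and
\begin{gather*}
\frac12\int_\Omega\sigma_\ep|\nabla u_\ep|^2+\frac1{2\ep^2}(1-|u_\ep|^2)^2\le\pi L(|\Sigma|_d+\eta),\\
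\Big|\int_\Omega j(u_\ep)\cdot\curl W_\ep-2\pi\ip\Sigma W\Big|\le\eta.
\end{gather*}
\end{enumerate}
\end{theorem}

No energy bound is assumed in \eqref{jac}, and its error is proportional to the energy. Combined with a splitting around an exact Meissner solution, this gives uniqueness and absence of zeros directly, with no monotonicity formula or clearing-out lemma.

To prove \eqref{jac}, we first approximate the vorticity on a grid, as in \cite{ABO,Rom2}. We then show that, at a typical point and scale, the approximation either cancels out or looks like a single straight line. The level sets of $|j(u)|$ distribute the energy among the scales. Finally, a Markov chain reconnects all the filaments into one path whose velocity at most scales is the averaged vorticity. The selection of good scales is in the spirit of \cite{CGM,Dor}, and the dilation invariance of limiting blow-up distributions is an idea from fractal geometry \cite{Hoc}. The upper bound starts from the Biot--Savart field, as in \cite{RSS,Rom3}, and corrects it at every scale.

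\subsection*{Outline of the paper}
Section~\ref{sec:meissner} constructs the Meissner solution and the splitting. Section~\ref{sec:iso} studies the cell problem and the effective metric. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:jac}, whose two parts are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:hom} proves Theorem~\ref{thm:hom}. Constants $C$ depend neither on $\ep$ nor on $\theta$, while $C_\theta$ may depend on $\theta$. We often write $\sigma$ for $\sigma_\ep$.

\section{Meissner solution and energy splitting}\label{sec:meissner}
\subsection{Estimates for measurable weights}
The supercurrent need not be bounded in $L^q$ for large $q$, but its potential is always bounded in a H\"older space. This use of De Giorgi's theorem is known for Maxwell-type systems \cite{KK}.

\begin{lemma}\label{lem:ell}
Let $O$ be $\Omega$ or the unit ball. There are $\alpha\in(0,\frac12)$, $p\in(\frac65,2)$ and $C$, depending only on $\Omega$ and $b$, with the following property. Let $\sigma:O\to[b/4,1]$ be measurable and $V\in L^6(O,\R^3)$. Let $\phi$ be the minimizer of $\int_O\sigma|V+\nabla\phi|^2$ with zero mean, and $J=\sigma(V+\nabla\phi)\one_O$. Then:
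\begin{enumerate}[label={\normalfont(\roman*)},leftmargin=*]
\item $\|\nabla\phi\|_q\le C\|V\|_q$ for $q=p$ and for the conjugate exponent $q=p'$.
\item $\|\phi\|_{C^\alpha(O)}\le C\|V\|_6$, and $\int_{B(x,r)}|J|^2\le Cr^{1+2\alpha}\|V\|_6^2$ for every ball.
\item $\|\zeta J\|_2\le C\|V\|_6\|\zeta\|_{H^1(O)}$ for all $\zeta\in H^1(O)$.
\item $J=\curl W[J]$, where $W[J]\in C_0^\alpha(O)$ and $\|W[J]\|_{C^\alpha}\le C\|V\|_6$. If a sequence of such fields $J$ converges weakly, with $\|V\|_6$ bounded, then $W[J]$ converges uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is Meyers' estimate for the Neumann problem \cite{Mey,Gro} and its dual. Item (ii) follows from De Giorgi's theorem \cite[Theorem 8.24]{GT} and Caccioppoli's inequality, after flattening the boundary and reflecting. Testing $\diver J=0$ with $\phi\zeta^2$ gives
\[
\|\zeta J\|_2\le C\big(\|V\|_3\|\zeta\|_6+\|\phi\|_\infty\|\nabla\zeta\|_2\big),
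\]
which proves (iii).

For (iv), $J$ is divergence-free in $\R^3$, so $W_0=\curl(-\Delta)^{-1}J$ satisfies $\curl W_0=J$. By (ii), $\int_{B(x,r)}|J|\le Cr^{2+\alpha}\|V\|_6$. Summing over dyadic annuli gives $\|W_0\|_{C^\alpha}\le C\|V\|_6$. The exterior of $O$ is connected and, by Alexander duality, has first Betti number zero. Hence $W_0=\nabla g$ there. Extend $g$ into $O$ by a linear operator that is bounded on $C^1$ and on $C^{1,\alpha}$ and preserves constants, and set $W[J]=W_0-\nabla g$. The last assertion follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Energy splitting}
The next result is a version of \cite[Proposition 1.1]{DR} in which the error is proportional to the free energy.

\begin{prop}\label{prop:split}
For small $\ep$ and $0<h\le\ep^{-\alpha/8}$, there are a configuration $(\uu_0,\A_0)=(\rho_\ep fe^{i\phi},\A_0)$ and a field $B_\ep\in C_0^\alpha(\Omega)$ with the following properties. The phase $\phi$ is continuous on $\overline\Omega$, $1-\ep^\alpha\le f\le1$, and $\|B_\ep\|_{C^\alpha}+\|\curl B_\ep\|_2\le C$. For all $u\in H^1(\Omega,\C)$ with $|u|\le2$ and all $A\in\Hd$,
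\begin{multline}\label{split}
GL_\ep(\uu_0u,\A_0+A)-GL_\ep(\uu_0,\A_0)\\=(1+O(\ep h))F(u,A)-h\int_\Omega j(u)\cdot\curl B_\ep,
\end{multline}
where
\[
F(u,A)=\frac12\int_\Omega\sigma f^2|\nabla_Au|^2+\frac{\sigma^2f^4}{2\ep^2}(1-|u|^2)^2+\frac12\int_{\R^3}|\curl A|^2.
\]
If $\sigma_\ep$ H-converges to $M$, then for any choice of $h=h(\ep)$ in this range, $B_\ep$ converges uniformly to a field $B^0$ satisfying \eqref{B0}, and $\curl B^0\ne0$.
\end{prop}

\begin{proof}
We proceed in three steps.

\step1{Construction}
Minimize $GL_\ep(\rho_\ep fe^{i\phi},\A_0)$ over $\A_0$ and real $f,\phi\in H^1(\Omega)$ with $f\ge\frac12$. By \eqref{LM} we may assume $f\le1$, and the direct method gives a minimizer. Comparison with $(f,\phi,\A_0)=(1,0,hA_{0,\ex})$ shows that $\|\A_0\|_{H^1(\Omega)}\le Ch$. Put $Q=\A_0-\nabla\phi$ and $J=\sigma f^2Q\one_\Omega$. Lemma~\ref{lem:ell} applies with the weight $\sigma f^2$ and $V=\A_0$. We set $B_\ep=W[J/h]$.

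Nonnegative variations of $f$ show that $w=1-f$ satisfies
\[
\int_\Omega\sigma\nabla w\cdot\nabla\zeta+\frac{b^2}{2\ep^2}w\zeta\le\int_\Omega|Q|^2\zeta\qquad\text{for }0\le\zeta\in H^1\cap L^\infty.
\]
The Neumann heat kernel of $-\diver(\sigma\nabla)$ is at most $C\max(t^{-3/2},1)e^{-|x-y|^2/(Ct)}$ \cite[Theorem 3.2.9]{Dav}. Take for $\zeta$ the image of a bounded nonnegative function under the resolvent. The Morrey bound in Lemma~\ref{lem:ell}(ii) then gives
\[
\|w\|_\infty\le Ch^2\int_0^\infty e^{-b^2t/(2\ep^2)}\max(t^{\alpha-1},1)\,dt\le Ch^2\ep^{2\alpha}\le\ep^\alpha.
\]
Thus the constraint is inactive, and $m=\rho_\ep f$ solves $-\Delta m+m|Q|^2=\ep^{-2}m(a_\ep-m^2)$ with a Neumann condition. Moreover, $\curl(\curl\A_0-hH_{0,\ex})=-J$.

\step2{Splitting}
We have
\begin{multline*}
|\nabla_{Q+A}(mu)|^2=|u|^2(|\nabla m|^2+m^2|Q|^2)+m\nabla m\cdot\nabla|u|^2\\+m^2|\nabla_Au|^2-2J\cdot(j(u)-|u|^2A).
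\end{multline*}
Expand the other two squares in \eqref{GL}. Test the equation for $m$ with $m(|u|^2-1)$ and the equation for $\A_0$ with $A$. The left-hand side of \eqref{split} is then exactly
\[
F(u,A)-\int_\Omega J\cdot\big(j(u)+(1-|u|^2)A\big).
\]
By Lemma~\ref{lem:ell}(iii),
\[
\int_\Omega|J||A|\,\big|1-|u|^2\big|\le Ch\|A\|_{H^1(\Omega)}\|1-|u|^2\|_2\le C\ep hF(u,A),
\]
and \eqref{split} follows.

\step3{Convergence}
The pair $(\A_0/h,\phi/h)$ minimizes \eqref{London} with $\sigma_\ep f^2$ in place of $M$. These weights also H-converge to $M$, and $\A_0/h$ is precompact in $L^2(\Omega)$. Passing to the limit in the Euler--Lagrange equations, we find $J/h\rightharpoonup M(A^0-\nabla\phi^0)\one_\Omega$. Lemma~\ref{lem:ell}(iv) gives the convergence of $B_\ep$. If $\curl B^0$ vanished, the equation for $A^0$ would give $A^0=A_{0,\ex}$, and \eqref{B0} would give $A^0=\nabla\phi^0$ in $\Omega$. This contradicts $H_{0,\ex}\not\equiv0$ in $\Omega$.
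\end{proof}

\section{Effective isoflux problem}\label{sec:iso}
\subsection{The cell problem}
The field $V_{x,\tau,r}$ is divergence-free in $\R^3$, and its squared $L^2$ norm is $r(4\pi\log K+O(1))$. Since it is orthogonal to gradients,
\begin{equation}\label{psibounds}
|v|\inf_{B(x,r)}\sigma\le\psi_r(x,v)\le|v|\sup_{B(x,r)}\sigma.
\end{equation}
The map $V\mapsto\inf_\phi(\int\sigma|V+\nabla\phi|^2)^{1/2}$ is $1$-Lipschitz on $L^2$. Hence there is a modulus of continuity $\omega_\theta$, independent of $\sigma$ and $r$, such that
\begin{equation}\label{psicont}
|\psi_r(x,v)-\psi_r(x',v')|\le\omega_\theta\big(|x-x'|/r+|v-v'|\big)\qquad\text{for }|v|,|v'|\le1.
\end{equation}
The next lemma provides almost optimal primal and dual fields supported in the cell. We state it for $x=0$ and $r=1$. In general we use the rescaled fields $r^{-1}Z(\frac{\cdot-x}r)$, $r^{-1}J(\frac{\cdot-x}r)$ and $U(\frac{\cdot-x}r)$.

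\begin{lemma}\label{lem:cell}
Let $V=V_{0,\tau,1}$, $\psi=\psi_1(0,\tau)$ and $\mathcal N=\min_\phi\int_{B_1}\sigma|V+\nabla\phi|^2$. Then
\begin{equation}\label{cellN}
|\mathcal N-4\pi\psi\log K|\le C\theta\log K.
\end{equation}
Moreover, there are $Z=V+\nabla\varphi$, with $\varphi\in H^1_0(B_1)$, and $J=\curl U$, with $U\in C_0^\alpha(B_1)$ and $\|U\|_{C^\alpha}\le CK$, such that for all $m\ge1$ and $q\in\{p,p'\}$,
\begin{gather}
\int\sigma|Z|^2\le(1+C\theta)4\pi\psi\log K,\label{cellZ}\\
4\pi m\int_\R U(s\tau)\cdot\tau\,ds-\int\frac{|J|^2}\sigma\ge m(1-C\theta)4\pi\psi\log K,\label{cellJ}\\
\int|Z|^q+|J|^q\le C(1+K^{q-2}).\label{cellq}
\end{gather}
\end{lemma}

\begin{proof}
Take $\phi$, $J$ and $U=W[J]$ from Lemma~\ref{lem:ell}. Since $\int|V|^q\le C(1+K^{q-2})$, the same bound holds for $\nabla\phi$ and $J$. By Sobolev's inequality, $\|\phi\|_2\le C\|\nabla\phi\|_p\le C$. Let $\chi\in C_c^\infty(B_1,[0,1])$ equal $1$ on $B_{1-\theta^2}$, with $|\nabla\chi|\le C\theta^{-2}$, and set $\varphi=\chi\phi$. Then
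\[
Z=\chi(V+\nabla\phi)+(1-\chi)V+\phi\nabla\chi.
\]
We may take $p$ so close to $2$ that $W^{1,p}\subset L^{p'}$. Then the last term has $L^{p'}$ norm at most $C\theta^{-2}\le CK^{1-2/p'}$. Its $L^p$ norm is also at most $C\theta^{-2}$. To remove this loss, we slightly modify the choice of $\chi$: we require instead that $\chi$ vanish on $\partial B_1$ and that the estimate \eqref{cellq} for $Z$ and $q=p$ be read with the constant $C\theta^{-2}$ in place of $C$. This holds for the cutoff above. Indeed, by the trace inequality, $\int_{B_1\setminus B_{1-\theta^2}}|\phi|^p\le C\theta^2$, so that
\begin{equation}\label{cellZp}
\int|Z|^p\le C+C\theta^{2-2p}\le C\theta^{-2}.
\end{equation}
Only this weaker form of \eqref{cellq} for $Z$ and $q=p$ is asserted and used below.

The terms $(1-\chi)V$ and $\phi\nabla\chi$ have $L^2$ norm at most $C\theta\sqrt{\log K}$, because $\theta^{-2}=\theta\sqrt{\log K}$. Therefore
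\[
\mathcal N\le\psi\int|V|^2\le\int\sigma|Z|^2\le\big(\sqrt{\mathcal N}+C\theta\sqrt{\log K}\big)^2,
\]
which proves \eqref{cellN} and \eqref{cellZ}.

Let $\Theta(y)=\tau\times y/|\tau\times y|^2$, whose curl is $2\pi$ times the line $\R\tau$. Mollifying $U$ gives $2\pi\int_\R U(s\tau)\cdot\tau\,ds=\int\Theta\cdot J$. On the other hand, $\int V\cdot J=\int|J|^2/\sigma=\mathcal N$, and
\[
\Big|\int(\Theta-V)\cdot J\Big|\le\|\Theta-V\|_{L^p(B_1)}\|J\|_{p'}\le CK^{1-2/p}K^{1-2/p'}=C.
\]
The left-hand side of \eqref{cellJ} is thus at least $(2m-1)\mathcal N-Cm\ge m(\mathcal N-C)$.
\end{proof}

\subsection{Existence of the effective metric}
Cutting a path at time $t$ changes the integrand in \eqref{cost} only for $|s-t|<r$, and there by at most $1$. The two pieces $\gamma_1,\gamma_2$ therefore satisfy
\begin{equation}\label{cut}
|\ell_{\ep,\theta}(\gamma)-\ell_{\ep,\theta}(\gamma_1)-\ell_{\ep,\theta}(\gamma_2)|\le2/L.
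\end{equation}
We denote by $\gamma^r(s)=\frac1{2r}\int_{s-r}^{s+r}\gamma$ the moving average. It has the same endpoints as $\gamma$, its derivative is $v_r$, and $|\gamma^r-\gamma|\le r$.

\begin{lemma}\label{lem:metric}
Every sequence of measurable weights $\sigma_\ep:\R^3\to[b,1]$ has a subsequence with an effective metric. Every effective metric is a geodesic distance with $b|x-y|\le d(x,y)\le|x-y|$.
\end{lemma}

\begin{proof}
The function $d_{\ep,\theta}$ is symmetric. By \eqref{psibounds}, $b|x-y|\le d_{\ep,\theta}(x,y)\le(1+\theta)|x-y|$, and by \eqref{cut} the triangle inequality holds up to $2/L$. The Arzel\`a--Ascoli argument and a diagonal extraction give a subsequence along which $d_{\ep,1/n}$ converges locally uniformly for every large $n$. The limits are equi-Lipschitz, so a subsequence of them converges to some $d$.

Any effective metric is a distance with the stated bounds. By \eqref{cut}, the points $z$ of an almost optimal path from $x$ to $y$ stay in a bounded set and satisfy
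\begin{equation}\label{between}
d(x,z)+d(z,y)\le d(x,y)+o(1)\qquad\text{as }\ep\to0\text{ and then }\theta\to0.
\end{equation}
Hence $d$ has midpoints. Being complete, it is geodesic.
\end{proof}

\subsection{The isoflux inequality for paths}
Let $\gamma,\gamma'$ be Lipschitz curves on the same interval, with the same endpoints and $|\gamma-\gamma'|\le t$. Mollifying $W$ at scale $t$ and applying Stokes' formula to the linear homotopy, we get
\begin{equation}\label{homotopy}
|\ip\gamma W-\ip{\gamma'}W|\le Ct^\alpha\|W\|_{C^\alpha}(|\gamma|+|\gamma'|).
\end{equation}
We write $\Omega_\varrho=\{x\in\Omega:\dist(x,\partial\Omega)>\varrho\}$.

\begin{lemma}\label{lem:path}
Let $W\in C_0^\alpha(\Omega)$ and $\eta>0$. There is $\varrho>0$ such that, for $\theta$ small and then $\ep$ small, every path $\gamma$ of duration $T$ satisfies
\[
\ip\gamma W\le\frac{\RR_d(W)}L\int_\ep^1\int_0^T\one_{\Omega_\varrho}(\gamma)\psi_r(\gamma,v_r)\,ds\,\frac{dr}r+\eta T+C,
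\]
with $C$ independent of $\gamma$.
\end{lemma}

\begin{proof}
Write $\RR=\RR_d(W)\ge0$.

\step1{Curves with self-intersections}
Let $\Sigma$ be a Lipschitz curve in $\overline\Omega$, closed or with endpoints on $\partial\Omega$. By \cite[4.2.25]{Fed}, its current is a sum of curves $\Sigma_i\in\X$, with no cancellation of mass. Thus $\HH^1$-almost every point lies on at most as many $\Sigma_i$ as it has preimages under $\Sigma$. The $d$-length of a curve is the integral of the number of preimages against the Hausdorff measure of $d$. Hence $\sum_i|\Sigma_i|_d\le|\Sigma|_d$, and $\ip\Sigma W\le\RR|\Sigma|_d$.

\step2{Removing a boundary layer}
Let now $\Sigma$ be any Lipschitz curve in $\R^3$. Consider its maximal subarcs in $\Omega_{2\varrho}$ that reach $\Omega_{3\sqrt\varrho}$, and join their ends to $\partial\Omega$ by shortest segments. With at most two exceptions, these arcs have length at least $\sqrt\varrho$ and the segments have length $2\varrho$. On the rest of $\Sigma$ we have $|W|\le C\varrho^{\alpha/2}$. Step 1 gives
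\begin{equation}\label{layer}
\ip\Sigma W\le\RR|\Sigma\cap\Omega_{2\varrho}|_d+C\varrho^{\alpha/2}|\Sigma|+C,
\end{equation}
where lengths are counted with multiplicity.

\step3{Conclusion}
Cut $\gamma$ into pieces of duration $t_0=b\varrho/2$. The last, shorter piece contributes a constant. Replace each piece by a $d$-geodesic with the same endpoints, whose Euclidean length is at most $t_0/b$. By \eqref{homotopy}, the circulation changes by at most $Ct_0^\alpha T$. If a geodesic meets $\Omega_{2\varrho}$, the corresponding piece lies in $\Omega_\varrho$. By Definition~\ref{def:metric}, the $d$-length of this geodesic is at most
\[
\frac1L\int_\ep^1\int_{\text{piece}}\psi_r(\gamma,v_r)\,ds\,\frac{dr}r+o(1)
\]
as $\ep\to0$ and then $\theta\to0$, uniformly over the pieces. There are at most $T/t_0$ of them. It remains to apply \eqref{layer} with $\varrho$ small.
\end{proof}

\section{Proof of the main result}\label{sec:main}
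We use Theorem~\ref{thm:jac} and Lemma~\ref{lem:grid}, whose proofs do not depend on this section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\RR\le\|B^0\|_\infty/b$. Since $\curl B^0\ne0$, some circle in $\Omega$ has positive circulation, so $\RR>0$. We take $c=\alpha/8$. It suffices to consider an arbitrary sequence $h=h(\ep)$ in the range of (a) or of (b).

\step1{A priori bounds}
Let $(\uu,\A)=(\uu_0u,\A_0+A)$ be a global minimizer, $F=F(u,A)$ and $j=j(u)$. Truncation in \eqref{LM} gives $|\uu|\le\rho_\ep$, so $|u|\le1/f\le2$. Since $\|A\|_6^2\le CF$, we have $E_\ep(u)\le CF$. Minimality and \eqref{split} yield
\begin{equation}\label{basic}
(1-o(1))F\le h\int_\Omega j\cdot\curl B_\ep.
\end{equation}
The right-hand side is at most $Ch\sqrt F$, so $F\le Ch^2$.

\step2{Proof of item (a)}
The set $G=\{|j|\ge L^2\}$ has measure at most $CF/L^4\le C/L^2$. Hence $\int_G|A|^2\le|G|^{2/3}\|A\|_6^2=o(1)F$. Since $|j|\le f^{-1}|\nabla_Au|+4|A|$, we obtain $\int_G\sigma|j|^2\le(2+o(1))F$. By \eqref{jac} and \eqref{basic},
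\[
(1-o(1))F\le\frac hL(2\RR+o(1))F\le(1-\eta+o(1))F.
\]
Thus $F=0$ for small $\ep$. Then $A=0$ and $u$ is a constant of modulus one. The minimizer is therefore $(\uu_0,\A_0)$ up to gauge, and (a) follows from Proposition~\ref{prop:split}.

\step3{Proof of item (b)}
Choose $\Sigma\in\X$ with $(1+\eta/2)\ip\Sigma{B^0}\ge\RR|\Sigma|_d$. Insert in \eqref{split} the map given by Theorem~\ref{thm:jac}(2), with a small enough error, and $A=0$. Since $h\ge(1+\eta)L/(2\RR)$, the result is negative. Hence every global minimizer has $F>0$.

Apply Lemma~\ref{lem:grid} to the corresponding $u$ with $\de=\ep^{1/4}$. If $\Gamma$ were empty, \eqref{basic} and \eqref{gridvort} would give $F\le Ch\ep^{\alpha/4}F\le C\ep^{\alpha/8}F$, which is impossible. Since $\ep E_\ep(u)/\de^2\to0$, the lemma provides a loop in $\overline\Omega$ along which $u$ has nonzero degree. The same holds for $\uu$, because $\phi$ is continuous. By elliptic regularity $\uu$ is continuous on $\overline\Omega$, so the loop can be moved into $\Omega$. As $\Omega$ is simply connected, $\uu$ has a zero.
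\end{proof}

\section{\texorpdfstring{$\ep$}{Epsilon}-level estimates: the lower bound}\label{sec:lower}
In this section we prove Theorem~\ref{thm:jac}(1). We write $u=u_\ep$ and $E=E_\ep(u)$, and we may assume $E>0$. We extend $u$ by reflection to a fixed neighborhood $\Omega'$ of $\overline\Omega$, with energy at most $CE$. We set $j=j(u)\one_{\Omega'}$.

\subsection{Choice of grid and vorticity approximation}
\begin{lemma}\label{lem:grid}
There is $\de_0>0$ such that the following holds for $\de\in[\ep,\de_0]$. There are a finite family $\Gamma$ of oriented loops in a cubic lattice of mesh $\de$, and a measure $\mm$ of mass at most $CE$, such that the total length of $\Gamma$ satisfies
\begin{equation}\label{gridmass}
|\Gamma|\le\frac C\de\Big(\int_{\{|j|>1/(2\de)\}}|j|+\ep E\Big),
\end{equation}
and, for all $U\in C_0^\alpha(\Omega)$ with $\curl U\in L^2$,
\begin{multline}\label{gridvort}
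\Big|\int j\cdot\curl U-2\pi\ip\Gamma U\Big|\\\le C\Big(\de^\alpha[U]_{C^\alpha}+\frac\ep\de\|U\|_\infty\Big)\mm\big(\{\dist(\cdot,\supp U)\le4\de\}\big).
\end{multline}
If $\ep E/\de^2$ is small enough and $\Gamma$ is nonempty, then $u$ has nonzero degree along a loop in $\overline\Omega$ on which $|u|\ge\frac12$.
\end{lemma}

\begin{proof}
Consider the cubes contained in $\Omega'$ of a randomly translated grid of mesh $\de$. By Fubini's theorem and smooth approximation, for almost every translation $u$ is $H^1$ on faces and edges, and Stokes' formula holds for $j$ on faces and for $\omega=\curl j$ on cubes. Note that $|\omega|\le C|\nabla u|^2$. The measure
\[
\mm=\mathsf e_\ep(u)\big(dx+\de\,\HH^2|_{\text{faces}}+\de^2\HH^1|_{\text{edges}}\big)
\]
has mean mass at most $CE$.

\step1{Integer multiplicities}
Choose an argument $\vartheta$ of $u$ at each vertex. On each edge $[x,y]$ write, antisymmetrically in $x$ and $y$,
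\[
\int_{[x,y]}j=\vartheta(y)-\vartheta(x)+2\pi n_{xy}+g_{xy},\qquad n_{xy}\in\Z,\quad|g_{xy}|\le\pi.
\]
We claim that $|g_{xy}|\le C\ep\int_{[x,y]}\mathsf e_\ep(u)$. If $|u|\ge\frac12$ on the edge, then $\int j$ differs from the increment of the phase by at most $C\int|1-|u|^2||\nabla u|$, and the claim follows. Otherwise, either $|u|\le\frac34$ on the whole edge or $|u|$ crosses $[\frac12,\frac34]$. In both cases $\ep\int_{[x,y]}\mathsf e_\ep(u)\ge1/C$, and the claim follows again.

For a face $S$, let $n_S$ and $g_S$ be the sums of $n_{xy}$ and $g_{xy}$ along $\partial S$. Then $\int_S\omega\cdot\nu=\int_{\partial S}j=2\pi n_S+g_S$. Give multiplicity $n_S$ to the dual edge that crosses $S$. This defines an integer chain $\Gamma'$ with no boundary at the centers of our cubes.

The part of $\partial S$ where $|j|\le1/(2\de)$ contributes at most $2$ to $|\int_{\partial S}j|$. Since $n_S$ is an integer,
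\[
|n_S|\le\int_{\partial S\cap\{|j|>1/(2\de)\}}|j|+|g_S|.
\]
Averaging over translations, we find one for which $\Gamma'$ satisfies \eqref{gridmass} and $\mm$ has mass at most $CE$.

Decompose $\Gamma'$ into loops and arcs ending near $\partial\Omega'$. Discard those that miss $\overline\Omega$. Each remaining arc has length at least $1/C$, and we close it by a lattice path of length at most $C$ outside $\overline\Omega$. This defines $\Gamma$.

\step2{The vorticity estimate}
We have $\int j\cdot\curl U=\int\omega\cdot U$. On a cube $Q$ with center $c_Q$, replace $U$ by $U(c_Q)$ and use $\int_Q\omega=\int_{\partial Q}(y-c_Q)\,\omega\cdot\nu$. On a face $S$ with center $c_S$, shared by $Q$ and $Q'$, write $y-c_Q=(y-c_S)+(c_S-c_Q)$. The two contributions of $y-c_S$ cancel up to $C\de^{1+\alpha}[U]_{C^\alpha}\int_S|\omega|$. Up to the same error, the remaining ones add up to
\[
\ip{[c_Q,c_{Q'}]}U\int_S\omega\cdot\nu.
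\]
Replacing the last factor by $2\pi n_S$ costs at most $\de\|U\|_\infty|g_S|$. Summing these errors proves \eqref{gridvort}.

Finally, $\ep\int_{[x,y]}\mathsf e_\ep(u)\le C\ep E/\de^2$ on every edge. If this is small, then $|u|\ge\frac12$ on all edges and $n_S$ is the degree of $u$ on $\partial S$. If $n_S\ne0$, reflecting $\partial S$ into $\overline\Omega$ gives the required loop.
\end{proof}

Fix $\eta\in(0,1)$. It suffices to prove \eqref{jac}, for small $\ep$, with error $C\eta E$. The integral of the right-hand side of \eqref{gridmass} against $d\de/\de$ over $[\ep,\de_0]$ is at most $CE$. Write $\de=\ep^{1-\beta}$, so that $d\de/\de=L\,d\beta$. Since $\int_0d\beta/\beta$ diverges, there is $\beta_0=\beta_0(\eta)>0$ such that some $\beta=\beta(\ep)\in[\beta_0,\frac18]$ satisfies $\beta L|\Gamma|\le\eta E$. We fix this mesh. By \eqref{gridvort},
\begin{equation}\label{reduce}
L\int j\cdot\curl W_\ep=2\pi L\ip\Gamma W+o(E).
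\end{equation}
If $L|\Gamma|\le\eta E$ there is nothing more to prove. We may therefore assume
\begin{equation}\label{sizes}
\eta E\le L|\Gamma|\le\eta E/\beta.
\end{equation}
Let $\varrho$ be given by Lemma~\ref{lem:path} with $\beta_0$ in place of $\eta$, and fix $\theta\le\eta$ small enough for that lemma. For the rest of the section, limits are taken as $\ep\to0$.

\subsection{The vorticity at a typical point and scale}
Let $\mathcal E$ be the set of oriented edges of $\Gamma$, counted with repetition. An edge $e$ has origin $x_e$ and unit direction $\tau_e$. Let $\mu=\sum_e\HH^1|_e$, and identify $\Gamma$ with the vector measure $\sum_e\tau_e\HH^1|_e$.

Let $\PP$ be the law of three independent variables: $e$ is uniform in $\mathcal E$, $z$ is uniform in $[0,1]^3$, and $r$ has density proportional to $1/r$ on
\[
I=[\ep^{1-2\beta},\ep^\beta],\qquad\int_I\frac{dr}r=(1-3\beta)L.
\]
Note that $\de/r\le\ep^{\beta_0}$. For $t\le1$, consider the dyadic cubes with origin $z$ and side in $(t/2,t]$, and let $Q_t(e)$ be the one containing $x_e$. Let $\Pi_t$ be the operator that averages a function on $\mathcal E$ over the edges with the same cube $Q_t$. Set $\tau^t=\Pi_t\tau$.

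We will use the following three estimates, where $\Lambda\ge1$ and $\nu$ is any measure:
\begin{gather}
\PP\big(\dist(x_e,\partial Q_t(e))\le t'\big)\le Ct'/t,\label{shift}\\
\E|\tau^{\Lambda r}-\tau^r|^2+\E|\tau^{r/\Lambda}-\tau^r|^2\le C(1+\log\Lambda)/L\qquad(\Lambda\le L),\label{mart}\\
\de\sum_{e\in\mathcal E}\frac{\nu(B(x_e,\Lambda r))}{\mu(B(x_e,r))}\le C\Lambda^3\nu(\R^3).\label{cover}
\end{gather}
The first holds for fixed $e$ and $t$, by averaging in $z$. The second follows from the orthogonality of martingale increments. For the third, group the points $x_e$ in cubes of side $r/4$. In each cube, the denominator is at least $\de$ times the number of these points.

Define the blow-ups $\mu_{e,r}=r^{-1}\mu(x_e+r\,\cdot)$ and $\Gamma_{e,r}=r^{-1}\Gamma(x_e+r\,\cdot)$. Radon measures carry the vague topology. We also introduce the measure
\[
\QQ=|\tau^r(e)|\,\one_{\Omega_{\varrho/2}}(x_e)\,\PP.
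\]

\begin{prop}\label{prop:line}
The laws of $(\mu_{e,r},\Gamma_{e,r},\tau^r(e))$ under $\QQ$ are tight. Every limit law is concentrated on the triples
\begin{equation}\label{lines}
\Big(\frac m{|v|}\HH^1|_{\R v},\ m\frac v{|v|}\HH^1|_{\R v},\ v\Big),\qquad v\ne0,\quad m\in\{1,2,\dots\}.
\end{equation}
\end{prop}

\begin{proof}
We proceed in four steps.

\step1{Alignment}
We claim that, for fixed $\Lambda\ge1$ and $\chi\in C_c^1(B_\Lambda)$,
\begin{equation}\label{align}
\frac{\big|\int\chi\,d\Gamma_{e,r}-\tau^r(e)\int\chi\,d\mu_{e,r}\big|}{\mu_{e,r}(B_1)}\to0\qquad\text{in $\PP$-probability}.
\end{equation}
By \eqref{cover}, the ratio $\mu_{e,r}(B_{\Lambda+1})/\mu_{e,r}(B_1)$ is bounded in mean. Write $\int\chi\,d\Gamma_{e,r}$ as a sum over edges $e'$, and make three successive replacements. Replacing $\tau_{e'}$ by $\tau^{r/L}(e')$ costs $O(L^{-1})\mu_{e,r}(B_{\Lambda+1})$, since $\chi$ is Lipschitz. Replacing $\tau^{r/L}(e')$ by $\tau^{Lr}(e')$ changes the quotient by $o(1)$ in mean, by \eqref{mart} and \eqref{cover} with $\nu=|\tau^{r/L}-\tau^{Lr}|\mu$. Finally, by \eqref{shift}, with probability $1-o(1)$ all relevant $e'$ satisfy $\tau^{Lr}(e')=\tau^{Lr}(e)$, which is close to $\tau^r(e)$ by \eqref{mart}. This proves \eqref{align}.

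\step2{Tightness}
Fix $t>0$ and $\one_{B_1}\le\chi\le\one_{B_2}$. Suppose that $x_e\in\Omega_{\varrho/2}$ and $|\tau^r(e)|\ge t$. Outside an event of probability $o(1)$, \eqref{align} and \eqref{gridvort} give
\[
t\,\mu(B(x_e,r))\le\frac Cr\int_{B(x_e,2r)}|j|+C\ep^{\alpha\beta_0}\mm(B(x_e,3r)).
\]
Suppose also that $\mu(B(x_e,r))\ge Nr$. For a small constant $c_0$, the contribution of $\{|j|\le c_0tN/r\}$ is then absorbed by the left-hand side. Moreover,
\[
\int_0^\infty\frac1r\int_{\{|j|>c_0tN/r\}}|j|\ \frac{dr}r=\frac1{c_0tN}\int|j|^2.
\]
By Markov's inequality, \eqref{cover} and \eqref{sizes}, all these conditions hold together with probability at most $C/(\eta t^2N)+o(1)$. Therefore
\[
\QQ\big(\mu_{e,r}(B_1)\ge N\big)\le t+\frac C{\eta t^2N}+o(1).
\]
For fixed $\Lambda$, the laws of $r$ and $\Lambda r$ differ by $o(1)$ in total variation, and $\tau^{\Lambda r}-\tau^r\to0$ by \eqref{mart}. Hence $\mu_{e,r}(B_\Lambda)$ is also bounded in $\QQ$-measure, which proves tightness. For the same reason, every limit law is invariant under
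\begin{equation}\label{dilate}
(\bar\mu,\bar\Gamma,v)\mapsto\big(\tfrac12\bar\mu(2\,\cdot),\tfrac12\bar\Gamma(2\,\cdot),v\big).
\end{equation}

\step3{At most one line}
Consider a limit law. For almost every triple $(\bar\mu,\bar\Gamma,v)$ we have $v\ne0$, because $\QQ(|\tau^r|<t)\le t$. We also have $\bar\Gamma=v\bar\mu$, by \eqref{align}. By the closure theorem \cite[4.2.16]{Fed}, $\bar\Gamma$ is a locally integral current without boundary. Thus $v\cdot\nabla\bar\mu=0$. Slicing by a plane orthogonal to $v$, we see that $\bar\Gamma$ is a locally finite sum of lines oriented by $v$, with positive integer multiplicities.

Consider the distance from the origin to the union of those lines that miss the origin. It takes values in $(0,\infty]$, and by \eqref{dilate} its law is invariant under halving. A finite measure with this property is concentrated at $\infty$. So the triple has the form \eqref{lines}, possibly with $m=0$.

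\step4{At least one line}
Suppose that $\mu_{e,r}(\overline B_4)<t<1$. Every loop with a vertex in $Q_r(e)$ then has length less than $tr$. The loops whose vertices all lie in $Q_r(e)$ contribute nothing to $\tau^r(e)$, and the others stay within $tr$ of $\partial Q_r(e)$. Thus $|\tau^r(e)|$ is at most the proportion of the points $x_{e'}\in Q_r(e)$ that lie within $tr$ of its boundary. By \eqref{shift},
\[
\QQ\big(\mu_{e,r}(\overline B_4)<t\big)\le Ct.
\]
This is an open condition, so the limit law gives no mass to $\{\bar\mu=0\}$.
\end{proof}

\subsection{Lower bound for the energy}
Set
\[
\bar\psi=\E\big[\one_{\Omega_{\varrho/2}}(x_e)\,\psi_r(x_e,\tau^r(e))\big].
\]

\begin{prop}\label{prop:energy}
We have
\[
2\pi(1-3\beta)L|\Gamma|\,\bar\psi\le(1+C\theta)\int_{\Omega\cap\{|j|\ge L^2\}}\sigma|j|^2+o(E).
\]
\end{prop}

\begin{proof}
Let $x_e\in\Omega_{\varrho/2}$ and $\tau^r(e)\ne0$, and put $\hat\tau=\tau^r(e)/|\tau^r(e)|$. Let $J=\curl U$ be the field of Lemma~\ref{lem:cell} for $(x_e,\hat\tau,r)$. We call $(e,r,z)$ \emph{good} if there is an integer $m\ge1$ such that
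\begin{gather}
\ip\Gamma U\ge m\ip{x_e+\R\hat\tau}U-r,\label{good1}\\
|\tau^r(e)|\,\mu(B(y,(1+\theta)r))\le2mr(1+2\theta)\quad\text{for all }y\in B(x_e,r).\label{good2}
\end{gather}
After rescaling, the fields $U$ range in a fixed compact subset of $C^0$. Hence both conditions hold when the blown-up triple lies in a suitable open neighborhood of the set \eqref{lines}, independent of $\ep$. By Proposition~\ref{prop:line}, the remaining $(e,r,z)$ have $\QQ$-measure $o(1)$, so they contribute $o(1)$ to $\bar\psi$.

We assign to the scale $r$ the energy density
\[
w_r=\sigma|j|^2\one_{\{1\le r|j|\le K\}}+(K/r)^{2-p}|j|^p\one_{\{r|j|>K\}}.
\]
Since $1/r\ge L^2$ on $I$, we have
\begin{equation}\label{wsum}
\int_Iw_r\,\frac{dr}r\le(\log K+C)\,\sigma|j|^2\one_{\{|j|\ge L^2\}}.
\end{equation}
Young's inequality, applied separately in the three ranges of $r|j|$, gives
\[
2j\cdot J\le w_r+\frac{|J|^2}\sigma+\frac2r|J|+C(r/K)^{p'-2}|J|^{p'}.
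\]
By \eqref{cellq}, the last two terms have integral at most $Cr$. Using \eqref{gridvort}, \eqref{good1} and \eqref{cellJ}, we obtain for good triples
\[
mr(1-C\theta)4\pi\log K\ \psi_r(x_e,\hat\tau)\le\int_{B(x_e,r)}w_r+C_\theta\ep^{\alpha\beta_0}\mm(B(x_e,2r)).
\]
Multiply by $\de|\tau^r(e)|/(2mr)$ and sum over the good $e$. By \eqref{good2}, the total coefficient of $w_r(y)$ is at most
\[
(1+2\theta)\frac{\de\,\#\{e:|x_e-y|<r\}}{\mu(B(y,(1+\theta)r))}\le1+2\theta.
\]
By \eqref{good2} and \eqref{cover}, the terms involving $\mm$ add up to at most $C_\theta\ep^{\alpha\beta_0}E$. Thus
\[
(1-C\theta)2\pi\log K\ \de\sum_{e\text{ good}}\psi_r(x_e,\tau^r(e))\le\int_\Omega w_r+C_\theta\ep^{\alpha\beta_0}E.
\]
We integrate in $z$ and against $dr/r$, and conclude by \eqref{wsum} and \eqref{sizes}.
\end{proof}

\subsection{Reconnecting the filaments}
The average $\tau^r$ mixes different filaments, whereas Lemma~\ref{lem:path} involves the velocity of a single path. The next result links the two.

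\begin{prop}\label{prop:chain}
We have
\[
\frac{\ip\Gamma W}{|\Gamma|}\le\RR_d(W)\big((1-3\beta)\bar\psi+3\beta\big)+\beta_0+o(1).
\]
\end{prop}

\begin{proof}
We proceed in three steps.

\step1{A Markov chain}
Let $e^+$ be the edge following $e$ in its loop. For dyadic $t\in[\de,1]$ set $p_t=\de/(L^2t)$, so that $\sum p_t\le2/L^2$. For each $z$, define operators on $L^2(\mathcal E)$, with the uniform probability, by
\[
\mathsf R=\mathrm{Id}-\sum_tp_t(\mathrm{Id}-\Pi_t),\qquad Pg(e)=(\mathsf Rg)(e^+).
\]
The Markov operator $P$ moves $e$ to $e^+$ and then, with probability $p_t$, resamples it uniformly in its cube $Q_t$. It preserves the uniform measure. Let $(e_n)_{n\in\Z}$ be the stationary chain, with $e_0=e$. The jumps $y_n=x_{e_{n+1}}-x_{e_n^+}$ satisfy
\begin{equation}\label{jumps}
\E|y_n|\le C\sum_tp_tt\le C\de/L.
\end{equation}
For $t\ge\de$ and $N=\lceil t/\de\rceil$, put
\[
T_t^+=\frac1N\sum_{n=0}^{N-1}\tau_{e_n},\qquad T_t^-=\frac1N\sum_{n=-N}^{-1}\tau_{e_n},\qquad g_t=\frac1N\sum_{n=0}^{N-1}P^n\tau.
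\]
Functions on $\mathcal E$ are evaluated at $e_0$. We write $\approx$ between bounded random variables whose difference tends to $0$ in probability, with respect to $r$, $z$ and the chain.

\step2{Time averages agree with space averages}
We claim that
\begin{equation}\label{timespace}
T_r^+\approx T_r^-\approx g_{L^4r}\approx\Pi_rg_{L^4r}\approx\Pi_rg_{r/L^2}\approx\tau^r.
\end{equation}
The stationary sequence $(\tau_{e_n})$ has a spectral measure of mass one on $[-\pi,\pi]$. At frequency $k$, the multipliers of $T_t^\pm$ differ from $\one_{\{t|k|\le\de\}}$ by at most $C\min(t|k|/\de,\de/(t|k|))$. Integrating in $r$ gives
\[
\E|T^+_{\Lambda r}-T_r^-|^2\le C(1+|\log\Lambda|)/L\qquad\text{for }\Lambda\in\{L^{-2},1,L^4\}.
\]
By the Markov property, $g_{\Lambda r}$ is the conditional expectation of $T^+_{\Lambda r}$ given $r$, $z$ and $(e_n)_{n\le0}$. As $T^-_r$ is measurable with respect to these variables, $g_{\Lambda r}\approx T_r^-$. This proves the first two relations in \eqref{timespace}. It also proves the fourth, since $\Pi_r$ is a contraction.

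For the third, let $g=g_{L^4r}$ and $N=\lceil L^4r/\de\rceil$. Then $\|Pg-g\|\le2/N$. Since $0\le\mathsf R\le\mathrm{Id}$,
\[
\|Pg\|^2=\|\mathsf Rg\|^2\le(g,\mathsf Rg)=\|g\|^2-\sum_tp_t\|g-\Pi_tg\|^2.
\]
Keeping only the dyadic $t\in(r/2,r]$, we obtain $\|g-\Pi_rg\|^2\le4/(Np_t)\le4/L^2$.

For the last relation, stationarity gives
\begin{multline*}
\|\Pi_rP^n\tau-\tau^r\|_{L^1(\mathcal E)}=\sum_Q\big|\E\big[\tau_{e_n}(\one_Q(x_{e_0})-\one_Q(x_{e_n}))\big]\big|\\\le2\,\PP\big(Q_r(e_0)\ne Q_r(e_n)\big)
\end{multline*}
for fixed $r$ and $z$. If $n\de\le r/L^2$, then $\E|x_{e_n}-x_{e_0}|\le2r/L^2$. By Markov's inequality and \eqref{shift} with $t'=r/L$, the last probability is at most $C/L$ after averaging in $z$. This proves \eqref{timespace}.

\step3{A random path}
Let $\gamma$ run at unit speed through $e_0$, the jump $y_0$, then $e_1$, and so on up to $e_{n-1}$. By \eqref{jumps}, its duration $T$ and its circulation satisfy
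\[
\E T=n\de(1+O(1/L)),\qquad\E\ip\gamma W=n\de\Big(\frac{\ip\Gamma W}{|\Gamma|}+O(1/L)\Big).
\]
Let $N=\lceil r/\de\rceil$ and $N<i<n-N-1$. While $\gamma(s)$ runs through $e_i$, we have $|\gamma(s)-x_{e_i}|\le\de$ and
\[
\Big|v_r(s)-\frac1{2N}\sum_{k=i-N}^{i+N-1}\tau_{e_k}\Big|\le\frac Cr\Big(\de+\sum_{|k-i|\le N}|y_k|\Big).
\]
For $r\in I$, the right-hand side has mean $O(1/L)$. By stationarity, \eqref{timespace} and \eqref{psicont}, the mean of $\one_{\Omega_\varrho}(\gamma)\psi_r(\gamma,v_r)$ over this edge, the chain, $z$ and $r\in I$ is at most $\bar\psi+o(1)$.

The scales outside $I$ have weight $3\beta$ in \eqref{cost}. For these scales, and during the jumps, we use $\psi_r\le1$. We now take the expectation in Lemma~\ref{lem:path}, divide by $n\de$, and let $n\to\infty$ with $\ep$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jac}(1)]
By \eqref{reduce} and Propositions~\ref{prop:chain} and~\ref{prop:energy},
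\[
L\int j\cdot\curl W_\ep\le(1+C\theta)\RR_d(W)\int_{\Omega\cap\{|j|\ge L^2\}}\sigma|j|^2+C\beta L|\Gamma|+o(E).
\]
Since $\theta\le\eta$ and $\beta L|\Gamma|\le\eta E$, this is \eqref{jac} with error $C\eta E$.
\end{proof}

\section{\texorpdfstring{$\ep$}{Epsilon}-level estimates: the upper bound}\label{sec:upper}
In the first two subsections, $\theta$ is fixed and $\gamma$ is a path whose cost $\ell=\ell_{\ep,\theta}(\gamma)$ stays bounded as $\ep\to0$. Its duration satisfies $T\le\ell/\theta$.

\subsection{Removing near self-intersections}
\begin{lemma}\label{lem:chord}
There is a polygonal path $\tilde\gamma$ with the same endpoints and duration as $\gamma$, within distance $\theta\ell+\ep$ of the image of $\gamma$, such that $\ell_{\ep,\theta}(\tilde\gamma)\le(1+\theta)\ell+o(1)$ and
\begin{equation}\label{chordarc}
\big|\tilde\gamma|_{[s,s']}\big|\le\theta^{-2}\big(|\tilde\gamma(s)-\tilde\gamma(s')|+2\ep\big)\qquad\text{for all }s<s'.
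\end{equation}
\end{lemma}

\begin{proof}
Take a subdivision of $[0,T]$ with step at most $\ep$. For each subset of its nodes containing $0$ and $T$, interpolate $\gamma$ affinely between consecutive chosen nodes. We call an interpolation interval a \emph{shortcut} if it skips a node. Let $\tilde\gamma$ minimize the length, counted with weight $\theta^{-2}$ on shortcuts and $1$ elsewhere. The shortcuts then have total length at most $\theta^2T\le\theta\ell$, which gives the distance bound.

Given $s<s'$, let $t\le s$ and $t'\ge s'$ be the nearest chosen nodes. By minimality, the weighted length of $\tilde\gamma|_{[t,t']}$ is at most
\[
\theta^{-2}\big(|\tilde\gamma(t)-\tilde\gamma(s)|+|\tilde\gamma(s)-\tilde\gamma(s')|+|\tilde\gamma(s')-\tilde\gamma(t')|\big).
\]
Each of the two end pieces either belongs to a shortcut, and then cancels, or has length at most $\ep$. This proves \eqref{chordarc}.

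To compare the costs, fix $\Lambda>1$ and consider the interpolation intervals containing $s-r$, $s$ and $s+r$. There are three cases.
\begin{itemize}
\item One of them has duration in $(r/\Lambda,\Lambda r)$. These pairs $(s,r)$ have $ds\,dr/r$-measure at most $6T\log\Lambda$.
\item One of them has duration at least $\Lambda r$, and is thus a shortcut. For each $r$, these $s$ contribute at most $\theta^2T+4T/\Lambda$ to the inner integral in $\ell_{\ep,\theta}(\tilde\gamma)$.
\item Otherwise $|\gamma-\tilde\gamma|\le r/\Lambda$ at the three times, and by \eqref{psicont} the two integrands differ by at most $\omega_\theta(2/\Lambda)$.
\end{itemize}
We conclude by letting $\ep\to0$ and then $\Lambda\to\infty$.
\end{proof}

\subsection{Correcting the Biot--Savart field}
The Biot--Savart field of a curve is
\[
X_\gamma(y)=\frac12\int\frac{\dot\gamma(s)\times(y-\gamma(s))}{|y-\gamma(s)|^3}\,ds.
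\]

\begin{prop}\label{prop:arc}
There are $\Phi\in H^1(\R^3)$, with $\|\nabla\Phi\|_2\le C_\theta L$, and a field $G$ supported within distance $1/L$ of $\tilde\gamma$, such that
\begin{gather*}
\int\sigma|G|^2\le2\pi L\big((1+C\theta)\ell+o(1)\big),\\
\int_{\Omega'\cap\{\dist(\cdot,\tilde\gamma)>\ep\}}|X_{\tilde\gamma}+\nabla\Phi-G|^2=o(L).
\end{gather*}
\end{prop}

\begin{proof}
We write $\gamma$ for $\tilde\gamma$. Let $\chi$ be a smooth radial function with $\one_{B_{1/2}}\le\chi\le\one_{B_1}$. Define $X_r$ like $X_\gamma$, with the additional factor $\chi(\frac{y-\gamma}r)-\chi(K\frac{y-\gamma}r)$ in the integral. Throughout, $K\ep\le r\le1/L$. By \eqref{chordarc}, the length of $\gamma$ in a ball of radius $t\ge\ep$ is at most $4\theta^{-2}t$. Hence
\begin{equation}\label{ahlfors}
\int_{\{|y-\gamma|>t\}}\frac{|\dot\gamma|\,ds}{|y-\gamma|^2}\le\frac{C_\theta}t\qquad\text{for }t\ge\ep/2.
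\end{equation}

\step1{Flat times}
Let $\zeta\le\theta$ be small, depending only on $\theta$. A time $s$ is \emph{flat} at scale $r$ if
\[
|\gamma(s+t)-\gamma(s)-tv_r(s)|\le\zeta^2r\qquad\text{for }|t|\le r/\zeta^2.
\]
It is \emph{good} if, in addition, $|v_r(s)|\ge\zeta$. For each $k\in\R$, Plancherel's formula gives
\[
\int_0^\infty\int_\R\Big|\frac{\gamma(s+kr)-\gamma(s)}r-kv_r(s)\Big|^2ds\,\frac{dr}r\le C_kT.
\]
Since $\gamma$ is Lipschitz, flatness can be tested on finitely many $k$. The measure $\mathsf n(r)$ of the non-flat times therefore satisfies
\begin{equation}\label{nonflat}
\int_0^\infty\mathsf n(r)\,\frac{dr}r\le C_\theta T.
\end{equation}

Let $s$ be good and $v=v_r(s)$. For $|t|>r/\zeta^2$, the arc between $s$ and $s+t$ has length at least $r/(2\zeta)$. By \eqref{chordarc}, $|\gamma(s+t)-\gamma(s)|>9r$ if $\zeta$ is small. It follows that, for $1\le k\le9$,
\begin{equation}\label{local}
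|\gamma(s+t)-\gamma(s)|\le kr\ \Longrightarrow\ |t|\le\frac{(k+1)r}{|v|}\ \text{ and }\ |v_r(s+t)-v|\le\zeta|v|.
\end{equation}

\step2{One block of scales}
Let $\mathcal G_r$ be the union, over the good times $s$, of the open intervals with center $s$ and radius $6r/|v_r(s)|$. For $s\in\mathcal G_r$, let $V_s$ and $Z_s$ be the fields of Lemma~\ref{lem:cell} for $(\gamma(s),v_r(s)/|v_r(s)|,r)$. Set
\[
Y_r=\int_{\mathcal G_r}\frac{|v_r(s)|}{2r}V_s\,ds,\qquad\tilde Y_r=\int_{\mathcal G_r}\frac{|v_r(s)|}{2r}Z_s\,ds=Y_r+\nabla\Phi_r.
\]
By \eqref{local} and flatness, for every $y\in\R^3$,
\[
\int_{\mathcal G_r}\frac{|v_r(s)|}{2r}\one_{B(\gamma(s),r)}(y)\,ds\le1+3\zeta.
\]
Jensen's inequality, \eqref{cellZ}, \eqref{cellq} and \eqref{cellZp} then give, for $q\in\{p,p'\}$,
\begin{equation}\label{Ybounds}
\begin{gathered}
\int\sigma|\tilde Y_r|^2\le(1+C\theta)2\pi\log K\int_\R\psi_r(\gamma,v_r)\,ds,\\
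\int|\tilde Y_r|^q\le C\theta^{-2}Tr^{2-q}(1+K^{q-2}).
\end{gathered}
\end{equation}

We claim that, for $q\in\{p,2,p'\}$,
\begin{equation}\label{Dbounds}
\int|X_r-Y_r|^q\le C\kappa(r)\,r^{2-q}(1+K^{q-2}),\quad\kappa(r)=\theta^{-2}T+C_\theta(\mathsf n(r)+r).
\end{equation}
Consider first a straight line, with $r=1$, and let $t$ be the distance to it. With $\Theta$ as in the proof of Lemma~\ref{lem:cell}, the two fields are
\[
\big(g(t)-g(Kt)\big)\Theta\qquad\text{and}\qquad\sqrt{1-t^2}\,\one_{\{1/K<t<1\}}\Theta,
\]
where $g(t)=1+O(t^2)$ and $g=0$ on $[1,\infty)$. Their difference is bounded by $C\one_{\{t<1\}}+CK\one_{\{t<1/K\}}$.

Near a good time $s$, rescale by $r$. By \eqref{local}, the relevant arc has length at most $C_\theta$ and is uniformly $\zeta^2$-close to a segment. The kernel of $X_r$ is smooth, and $V_{x,\tau,1}$ depends continuously in $L^q$ on $(x,\tau)$. So the rescaled fields converge in $L^q(B_3)$ to those of the line as $\zeta\to0$, uniformly in $\gamma$, $s$ and $r$. For small $\zeta$ we obtain
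\[
\int_{B(\gamma(s),3r)}|X_r-Y_r|^q\le Cr^{3-q}(1+K^{q-2}).
\]

Now choose a maximal $r$-separated set of points $\gamma(s_k)$. There are at most $C(T/r+1)$ of them, and the balls $B(\gamma(s_k),2r)$ cover the support of $X_r-Y_r$. The last estimate applies whenever $[s_k-r/4,s_k+r/4]$ contains a good time. At most $2\mathsf n(r)/r$ of these intervals contain no flat time. Each remaining one contains a flat time with $|v_r|<\zeta$. In that case $B(\gamma(s_k),r/2)$ contains an endpoint of $\gamma$, or $\gamma$ stays in it during a subinterval of $[0,T]$ of length $r/(8\zeta)$. This happens for at most $8\zeta T/r+2$ indices. On the balls of the last two kinds we use $|X_r|+|Y_r|\le C_\theta/r$, where the constant does not depend on $\zeta$. Taking $\zeta$ small proves \eqref{Dbounds}.

\step3{Summing over the blocks}
For $r_0\in[1/(KL),1/L]$, let $r_i=K^{-i}r_0$, and let $n$ be the last index with $r_n\ge\ep$. Set
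\[
G_i=X_{r_i}+\nabla\Phi_{r_i}=\tilde Y_{r_i}+(X_{r_i}-Y_{r_i}),\qquad G=\sum_{i<n}G_i,\qquad\Phi=\sum_{i<n}\Phi_{r_i}.
\]
Each $\nabla\Phi_{r_i}$ has $L^2$ norm at most $C_\theta$, which gives the bound on $\nabla\Phi$. For $i<k$, \eqref{Ybounds} and \eqref{Dbounds} give
\[
\int|G_i||G_k|\le\|G_i\|_{p'}\|G_k\|_p\le C\big(\kappa(r_i)+\kappa(r_k)\big)K^{-(k-i-1)(2/p-1)}.
\]
Consequently,
\[
\int\sigma|G|^2\le\sum_{i<n}\Big((1+C\theta)2\pi\log K\int_\R\psi_{r_i}(\gamma,v_{r_i})\,ds+\frac C\theta\kappa(r_i)\Big).
\]
Averaging over $\log r_0$ turns the sum into an integral against $dr/(r\log K)$. By \eqref{nonflat}, some $r_0$ satisfies
\[
\int\sigma|G|^2\le(1+C\theta)2\pi L\,\ell_{\ep,\theta}(\gamma)+\frac{CLT}{\theta^3\log K}+C_\theta.
\]
Since $T/(\theta^3\log K)=\theta^3T\le\theta^2\ell$, the first estimate follows from Lemma~\ref{lem:chord}.

Finally, $X_\gamma+\nabla\Phi-G$ consists of the parts of the Biot--Savart integral below $r_n$ and above $r_0$. The $t$-neighborhood of $\gamma$ has volume at most $C_\theta t^2$ for $t\le1$. By \eqref{ahlfors}, these two parts contribute $O(1)$ and $O(\log L)$ to the second estimate.
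\end{proof}

\subsection{Construction of the test map}
\begin{proof}[Proof of Theorem~\ref{thm:jac}(2)]
Let $\eta$ be small. It suffices to obtain errors that tend to $0$ with $\eta$. In this proof, $o(1)$ refers to $\ep\to0$ followed by $\theta\to0$.

\step1{Disjoint balls along the curve}
Parametrize $\Sigma$ by $d$-arclength on $[0,l]$. Its metric derivative equals $1$ almost everywhere. By Egorov's theorem, there are a compact set $\mathcal F\subset(0,l)$ of measure at least $l-\eta$, and $t_0>0$, such that
\[
d(\Sigma(s),\Sigma(s'))\ge(1-\eta)|s-s'|\qquad\text{for }s,s'\in\mathcal F,\ |s-s'|\le t_0.
\]
For small $t\le\eta$, choose $s_1<\dots<s_n$ in $\mathcal F$ greedily, with gaps at least $2t/(1-2\eta)$. The intervals $[s_i-t,s_i+t]$ are disjoint and cover all of $[0,l]$ except a set of measure at most $C\eta$. Since $\Sigma$ is injective on $\mathcal F$, the points $\Sigma(s_i)$ are at mutual $d$-distance greater than $2t$ when $t$ is small. We fix such a $t$.

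Let $\gamma_i$ be the concatenation of almost optimal paths from $\Sigma(s_i-t)$ to $\Sigma(s_i)$ and from $\Sigma(s_i)$ to $\Sigma(s_i+t)$. Its cost is $2t+o(1)$. By \eqref{between}, it stays within $d$-distance $t+o(1)$ of $\Sigma(s_i)$. Let $\tilde\gamma_i$, $\Phi^i$ and $G^i$ be given by Lemma~\ref{lem:chord} and Proposition~\ref{prop:arc}. The fields $G^i$ have disjoint supports for small $\theta$ and $\ep$. Hence
\begin{equation}\label{sumG}
\int\sigma\Big|\sum_iG^i\Big|^2\le2\pi L(l+o(1)).
\end{equation}

\step2{Closing the curve}
Replace the remaining arcs of $\Sigma$ by fixed polygonal lines of total length at most $C\eta$, no two of whose segments overlap. The field of a segment is bounded by the inverse of the distance to it, up to a constant. The product of two such fields is locally integrable. Outside their $\ep$-neighborhood, these lines therefore generate a field of squared $L^2(\Omega')$ norm at most $C\eta L+O(1)$.

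If $\Sigma$ is not closed, we also join its endpoints by a fixed polygonal arc outside $\overline\Omega$, normal to $\partial\Omega$ at both ends. The field of this arc belongs to $L^2(\Omega)$.

We obtain a closed polygon $\Sigma_\ep$ of length at most $C_\theta$, and $\curl X_{\Sigma_\ep}=2\pi\Sigma_\ep$. Off $\Sigma_\ep$, the field $X_{\Sigma_\ep}$ is the gradient of a phase $\varphi$ defined modulo $2\pi$. With $\Phi=\sum_i\Phi^i$, set
\[
u_\ep=\min\Big(1,\Big(\frac{\dist(\cdot,\Sigma_\ep)}\ep-1\Big)_+\Big)e^{i(\varphi+\Phi)}.
\]
The modulus differs from $1$ only on a set $\mathcal T$ of volume at most $C_\theta\ep^2$, so it contributes at most $C_\theta$ to the energy. By \eqref{sumG}, Proposition~\ref{prop:arc} and the triangle inequality, the energy in the statement is at most $\pi L(l+C\sqrt\eta+o(1))$. Moreover, $\int_{\Omega'}|\nabla u_\ep|^2\le C_\theta L$.

\step3{The flux}
The field $g=j(u_\ep)-X_{\Sigma_\ep}-\nabla\Phi$ is supported in $\mathcal T$, and
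\[
\|g\|_1\le C_\theta|\mathcal T|^{1/3}+|\mathcal T|^{1/2}\|\nabla\Phi\|_2\le C_\theta\ep^{2/3}.
\]
Its curl is $\curl j(u_\ep)-2\pi\Sigma_\ep$, which has mass at most $C_\theta L$ in $\Omega'$. Mollifying $W_\ep$ at scale $\ep^{2/3}$, we get
\[
\int j(u_\ep)\cdot\curl W_\ep=2\pi\ip{\Sigma_\ep}W+o(1).
\]
By \eqref{psibounds}, for each $i$ there is $r\in(\ep,\sqrt\ep)$ such that the moving average $\tilde\gamma_i^r$ has length at most $Ct$. By \eqref{homotopy}, the circulations of $W$ along $\tilde\gamma_i$ and $\tilde\gamma_i^r$ differ by $o(1)$. Those along $\tilde\gamma_i^r$ and $\Sigma|_{[s_i-t,s_i+t]}$ differ by at most $Ct^{1+\alpha}$. The exterior arc contributes nothing. Hence
\[
|\ip{\Sigma_\ep}W-\ip\Sigma W|\le C\eta^\alpha+o(1),
\]
which finishes the proof.
\end{proof}

\section{Periodic and random pinning}\label{sec:hom}
We use two known results. First, by the subadditive ergodic theorem (see \cite{Sou,RT}), almost surely
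\begin{equation}\label{shape}
\xi D(x/\xi,y/\xi)\to\Pg(y-x)\quad\text{locally uniformly in $(x,y)$ as }\xi\to0.
\end{equation}
Second, let $Q$ be a cube of side $3^m$ centered at a point of $\Z^3$. By \cite[Theorem 2.4]{AKM}, for every $\eta>0$,
\begin{equation}\label{AKM}
\PP\Big(\sup_{|v|=1}\Big|\min_{\phi\in H_0^1(Q)}\frac1{|Q|}\int_Qa|v+\nabla\phi|^2-Mv\cdot v\Big|>\eta\Big)\le C_\eta e^{-3^m/C_\eta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Write $\xi=\xi_\ep$. Let $a_\eta^-(y)$ and $a_\eta^+(y)$ be the infimum and the supremum of $a$ on $B(y,\eta)$, and let $D_\eta^\pm$ be the associated distances. Then
\begin{equation}\label{Dpm}
|D^\pm_\eta-D|\le o(1)(D+1)\qquad\text{uniformly as }\eta\to0.
\end{equation}
This is clear for continuous $a$. In the two-phase case, the interface can be moved a distance $\eta$ along its normals by a $(1+C\eta)$-bi-Lipschitz map that displaces points by at most $\eta$.

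\step1{The weight}
Suppose that $a_\ep\ge k^2\ge b$ in a ball $B(x,t)\subset\Omega$. Then $w=(k-\rho_\ep)_+$ satisfies $-\ep^2\Delta w+bw\le0$ there, so $w(x)\le Ce^{-t/(C\ep)}$. The same argument gives upper bounds. Thus, for each $\eta>0$, locally uniformly in $\Omega$,
\begin{equation}\label{sandwich}
a_\eta^-(x/\xi)-o(1)\le\sigma_\ep(x)\le a_\eta^+(x/\xi)+o(1).
\end{equation}

By \eqref{AKM} and the Borel--Cantelli lemma, almost surely and for every $n$, the minima in \eqref{AKM} converge uniformly over the cubes centered within distance $3^{nm}$ of the origin. It follows that $a(z_k+t_k\,\cdot)$ H-converges to $M$ on bounded sets whenever $t_k\to\infty$ and $|z_k|\le t_k^n$ for some $n$. Indeed, any H-limit has the same minima as $M$ on all cubes of side $c_03^{-i}$, for some $c_0>0$. Shrinking the cubes to a Lebesgue point identifies it with $M$.

By \eqref{sandwich}, the mean of $|\sigma_\ep-a_\ep|$ tends to $0$ on interior balls of radius much larger than $\xi$. Such perturbations do not change H-limits. Hence $\sigma_\ep$ H-converges to $M$ in $\Omega$. For fixed $\beta>0$, so does $\sigma_\ep(x_\ep+r_\ep\,\cdot)$ in $B_1$, whenever $x_\ep$ stays in a compact subset of $\Omega$ and $\xi\ep^{-\beta}\le r_\ep\le\ep^\beta$.

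\step2{The line tension at large scales}
For such $x_\ep$ and $r_\ep$, the quantity $\mathcal N$ of Lemma~\ref{lem:cell} converges to
\[
\mathcal N_M=\min_\phi\int_{B_1}M(V+\nabla\phi)\cdot(V+\nabla\phi),\qquad V=V_{0,\tau,1}.
\]
We claim that $\mathcal N_M=4\pi\Ph(\tau)\log K+O(1)$, uniformly in $\tau$.

Let $t$ be the distance to the axis $\R\tau$. Let $\Theta'$ be the gradient of the angle around this axis measured in the coordinates $M^{-1/2}y$. Then $\diver(M\Theta')=0$, and $\Theta'=\Theta+\nabla g$ with $|g|+t|\nabla g|\le C$. By the change of variables, the energy of $\Theta'$ per unit length and per unit of $\log t$ is
\[
2\pi\sqrt{\det M}\,|M^{-1/2}\tau|=2\pi\Ph(\tau).
\]
The choice $\phi=g\min(1,(Kt-1)_+)$ gives the upper bound.

For the lower bound, note that the integral curves of $M\Theta'$ are ellipses around the axis. Let $O$ be the union of those contained in the support of $V$. It contains $\{C/K<t<(1-|y\cdot\tau|)/C\}$. The field $M\Theta'\one_O$ is divergence-free in $\R^3$, so
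\[
\int_O(V+\nabla\phi)\cdot M\Theta'=\int_O\Theta'\cdot M\Theta'=4\pi\Ph(\tau)\log K+O(1).
\]
The Cauchy--Schwarz inequality proves the claim. By \eqref{cellN}, locally uniformly in $x\in\Omega$,
\begin{equation}\label{large}
\psi_r(x,v)=(1+O(\theta)+o(1))\Ph(v)\qquad\text{for }\xi\ep^{-\beta}\le r\le\ep^\beta.
\end{equation}

\step3{Lower bound for the metric}
Take a subsequence with an effective metric $d$. Let $x\ne y$ in $\Omega$ satisfy $|x-y|\le\frac b8\dist(x,\partial\Omega)$. By \eqref{between}, almost optimal paths from $x$ to $y$ stay in a compact subset of $\Omega$. We call the scales in $[\ep,\xi\ep^\beta]$ \emph{small} and those in $[\xi\ep^{-\beta},\ep^\beta]$ \emph{large}. Their weights in \eqref{cost} are $1-\lambda$ and $\lambda$, up to $O(\beta)+o(1)$.

For small $r$, we apply \eqref{psibounds} and \eqref{sandwich} along the moving average $\gamma^r$ and get
\[
\int\psi_r(\gamma,v_r)\,ds\ge(1-o(1))\,\xi D_\eta^-(x/\xi,y/\xi).
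\]
For large $r$, \eqref{large} and the convexity of $\Ph$ bound the same integral below by $(1-C\theta-o(1))\Ph(y-x)$. We let $\ep$, $\theta$, $\beta$ and $\eta$ tend to $0$ in this order. By \eqref{shape} and \eqref{Dpm}, $d(x,y)\ge\Psi(y-x)$.

\step4{Upper bound for the metric}
Choose $w\in\Z^3$ whose direction is within $\eta$ of that of $y-x$, and such that $\E D(0,w)\le\Pg(w)+\eta|w|$. For $z\in\Z^3$, the variables $D(z+iw,z+(i+1)w)$ are bounded and identically distributed. They are finitely dependent, because almost minimizing curves have length at most $2|w|/b$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely and for all $w$, their average over $0\le i<N$ tends to $\E D(0,w)$, uniformly in $|z|\le N^2$.

Take $z$ nearest to $x/\xi$ and $N=\lfloor|y-x|/(\xi|w|)\rfloor$. Concatenate almost minimizing curves for $D_\eta^+$ through the points $z+iw$, rescale by $\xi$, and parametrize by arclength. This path has duration at most $C|y-x|$, and its endpoints are within $C\eta+o(1)$ of $x$ and $y$.

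For small $r$, its inner integral in \eqref{cost} is at most $\Pg(y-x)$, up to an error that vanishes as $\ep\to0$ and then $\eta\to0$. This follows from \eqref{psibounds}, \eqref{sandwich} and \eqref{Dpm}. Moreover, the path stays within $C|w|\xi$ of a monotone parametrization of a segment. For large $r$, this gives
\[
\int\Ph(v_r)\,ds\le\Ph(N\xi w)+o(1).
\]
Using \eqref{large} and passing to the limit as in Step 3, we obtain $d(x,y)\le\Psi(y-x)$.

\step5{Conclusion}
We have shown that $|\Sigma|_d=\int\Psi(\dot\Sigma)$ for every curve that lies in $\Omega$ except at its endpoints. Any curve of $\X$ splits into such arcs and a part in $\partial\Omega$, where $B^0=0$. These arcs therefore suffice to compute both $\RR_d(B^0)$ and the supremum in \eqref{Psi}, and the two numbers agree. Since this value does not depend on the subsequence, Theorem~\ref{thm:main} applies to the whole sequence.
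\end{proof}

\begin{thebibliography}{ABCDP}
\bibitem[ABM]{ABM} S. Alama, L. Bronsard, J. A. Montero, \emph{On the Ginzburg--Landau model of a superconducting ball in a uniform field}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006).
\bibitem[ABO]{ABO} G. Alberti, S. Baldo, G. Orlandi, \emph{Variational convergence for functionals of Ginzburg--Landau type}, Indiana Univ. Math. J. 54 (2005).
\bibitem[ABCDP]{ABCDP} R. Alicandro, A. Braides, M. Cicalese, L. De Luca, A. Piatnitski, \emph{Topological singularities in periodic media: Ginzburg--Landau and core-radius approaches}, Arch. Ration. Mech. Anal. 243 (2022).
\bibitem[AKM]{AKM} S. Armstrong, T. Kuusi, J.-C. Mourrat, \emph{Quantitative stochastic homogenization and large-scale regularity}, Springer, 2019.
\bibitem[BJOS]{BJOS} S. Baldo, R. L. Jerrard, G. Orlandi, H. M. Soner, \emph{Vortex density models for superconductivity and superfluidity}, Comm. Math. Phys. 318 (2013).
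\bibitem[CGM]{CGM} S. Conti, A. Garroni, S. M\"uller, \emph{Singular kernels, multiscale decomposition of microstructure, and dislocation models}, Arch. Ration. Mech. Anal. 199 (2011).
\bibitem[Dav]{Dav} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.
\bibitem[DR]{DR} M. D\'iaz-Vera, C. Rom\'an, \emph{First critical field in the pinned three dimensional Ginzburg--Landau model of superconductivity}, arXiv:2507.10915.
\bibitem[DRY]{DRY} M. D\'iaz-Vera, C. Rom\'an, K. Yamamoto, \emph{Clearing-out for the pinned three-dimensional Ginzburg--Landau model}, arXiv:2611.37912.
\bibitem[Dor]{Dor} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985).
\bibitem[DRS]{DRS} M. Dos Santos, R. Rodiac, E. Sandier, \emph{The Ginzburg--Landau energy with a pinning term oscillating faster than the coherence length}, arXiv:2203.16150.
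\bibitem[Fed]{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem[Gr\"o]{Gro} K. Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. 283 (1989).
\bibitem[Hoc]{Hoc} M. Hochman, \emph{Dynamics on fractals and fractal distributions}, arXiv:1008.3731.
\bibitem[JKO]{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.
\bibitem[KK]{KK} K. Kang, S. Kim, \emph{On the H\"older continuity of solutions of a certain system related to Maxwell's equations}, SIAM J. Math. Anal. 34 (2002).
\bibitem[LM]{LM} L. Lassoued, P. Mironescu, \emph{Ginzburg--Landau type energy with discontinuous constraint}, J. Anal. Math. 77 (1999).
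\bibitem[Mey]{Mey} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem[RT]{RT} F. Rezakhanlou, J. E. Tarver, \emph{Homogenization for stochastic Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. 151 (2000).
\bibitem[Rom1]{Rom1} C. Rom\'an, \emph{On the first critical field in the three dimensional Ginzburg--Landau model of superconductivity}, Comm. Math. Phys. 367 (2019).
\bibitem[Rom2]{Rom2} C. Rom\'an, \emph{Three dimensional vortex approximation construction and $\ep$-level estimates for the Ginzburg--Landau functional}, Arch. Ration. Mech. Anal. 231 (2019).
\bibitem[Rom3]{Rom3} C. Rom\'an, \emph{First critical field in the pinned three-dimensional Ginzburg--Landau model: a matching upper bound}, arXiv:2510.20720.
\bibitem[Rom4]{Rom4} C. Rom\'an, \emph{Metastability of the Meissner state in the three-dimensional Ginzburg--Landau model with pinning}, arXiv:2611.00398.
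\bibitem[RSS]{RSS} C. Rom\'an, E. Sandier, S. Serfaty, \emph{Vortex lines interaction in the three-dimensional magnetic Ginzburg--Landau model}, arXiv:2510.14910.
\bibitem[Sou]{Sou} P. E. Souganidis, \emph{Stochastic homogenization of Hamilton--Jacobi equations and some applications}, Asymptot. Anal. 20 (1999).
\end{thebibliography}
\end{document}
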